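\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\plog}{\operatorname{polylog}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title{A Succinct Self-Index for Repetitive Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The worst-case space needed to store a string of length $n$, alphabet size $\sigma$, and substring complexity $\delta$ is known up to a constant factor, and several text indexes reach it up to another constant factor. We remove both factors when $\delta$ is large. Let $H$ be the logarithm of the number of strings with substring complexity at most $\delta$, and let $x=\frac{n\log\sigma}{\delta\log\delta}$. We show that (1) as $\delta,x\to\infty$, the worst-case sizes of the smallest attractor, the smallest bidirectional macro scheme, and the Lempel--Ziv parse are all $(1+o(1))\,\delta\log x$; (2) in the same range, $H=(1+o(1))\frac{\delta}{2}\log x\log(n\delta)$, and we also characterize $H$ for bounded $x$; and (3) for every $\eps>0$, every sufficiently large $\delta$, and all $n$ and $\sigma$, there is a self-index of only $(1+\eps)H$ bits. It accesses any symbol in time $O(\log(2+x))$, counts the occurrences of a length-$m$ pattern in time $m\plog n$, and locates each of them in additional time $\plog n$.
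\end{abstract}

\section{Introduction}

In statistical compression, the entropy gives the number of bits needed together with its leading constant, and succinct data structures answer queries in essentially that many bits. For repetitive sequences, the theory is coarser. Space is measured through the size $z$ of the Lempel--Ziv parse~\cite{LZ76}, the size $b$ of the smallest bidirectional macro scheme~\cite{SS82}, or the size $\gamma$ of the smallest attractor~\cite{KP18}, and optimality is understood up to constant factors.

The most convenient measure is $\delta(S)=\max_k d_k(S)/k$, where $d_k(S)$ counts the distinct length-$k$ substrings of $S$~\cite{RRRS13,CEKNP21}. It satisfies $\delta\le\gamma\le b\le z$, and the following is known about it.

\begin{LaTeXdescription}
\item[Parsing.] Raskhodnikova et al.~\cite{RRRS13} proved that $z\le 4(\delta\log\ell+n/\ell)$ for every $\ell$. Kociumaka, Navarro, and Prezza~\cite{KNP23} exhibited strings with $\gamma=\Omega(\delta\log\frac n\delta)$.
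\item[Encoding.] The latter authors showed that $\Theta(\delta\log\frac n\delta\log n)$ bits are necessary and sufficient in the worst case. Their journal version refines this to $\Theta(\delta\log\frac{n\log\sigma}{\delta\log n}\log n)$ bits, now called \emph{$\delta$-optimal space}.
\item[Querying.] They also supported access and pattern matching in that space. Later work added near-optimal search time~\cite{KNO24}, suffix array queries~\cite{KK23}, and updates~\cite{NT26}, and studied the optimal trade-offs for access~\cite{DK26}.
\end{LaTeXdescription}

These results leave open how many bits a string of measure $\delta$ really needs, and whether querying it costs more space than storing it. In combinatorics on words, strings whose complexity $d_k$ is bounded by a fixed function of $k$ have been counted~\cite{MM10,SM26}. In compressed indexing, instead, $\delta$ and $\sigma$ grow with the data, and this is the setting we study.

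\subsection{Our contributions}

For integers $2\le\sigma\le\delta\le n$, let $\F$ be the family of strings $S\in[0\dd\sigma)^n$ with $\delta(S)\le\delta$. Every encoding of $\F$ needs $H=\log|\F|$ bits in the worst case. We write
\[
\kappa=\log_\sigma\delta,\qquad x=\frac{n}{\delta\kappa},\qquad U=\frac\delta2\,\log x\,\log(n\delta).
\]
Our main result is a self-index of $(1+\eps)H$ bits, for any constant $\eps>0$, valid for all $n$ and $\sigma$ once $\delta$ exceeds a constant depending on $\eps$ (Theorem~\ref{thm:main}). We reach it as follows.

\begin{enumerate}
\item In Section~\ref{sec:parse}, we prove that $z\le(\delta+2)j+n/2^j+1$ for every integer $j\ge0$, which removes the factor $4$ above. The new constant is optimal, even for $\gamma$ and $b$.
\item In Section~\ref{sec:lower}, we prove that $H\ge(1-o(1))U$ as $\delta,x\to\infty$, and we give a lower bound for bounded $x$.
\item In Section~\ref{sec:access}, we match both bounds with encodings that access any symbol in time $O(\log(2+x))$, as fast as the block trees of~\cite{KNP23}. This determines $H$ asymptotically whenever $\delta\to\infty$. In particular, if the alphabet is unconstrained, that is, $\sigma=\delta$, then for all $n\ge\delta$,
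\[
H=(1+o(1))\,\frac\delta2\,\lambda\Big(\frac n\delta\Big)\log(n\delta),\qquad\text{where }\lambda(y)=\lfloor\log y\rfloor+\frac{y}{2^{\lfloor\log y\rfloor}}.
\]
\item In Section~\ref{sec:index}, we add longest common extension queries, counting, and locating, at the cost of an arbitrarily small fraction of $H$.
\end{enumerate}

Our constructions borrow several ideas. The hard strings refine the perturbed sparse strings of~\cite{KNP23}. The layers of our encoding come from block trees~\cite{BT21}, and random shortcuts were used before for LZ78~\cite{DLRR13} and LZ-End~\cite{KS22}. The search follows K\"arkk\"ainen and Ukkonen~\cite{KU96}, with weights for counting as in~\cite{CEKNP21}. We cannot afford to store their geometric structures, so we simulate them by function inversion~\cite{Hel80,FN99}, a technique previously applied to plain texts~\cite{CK19} and to implicit point sets~\cite{ACDI24}.

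\section{Basic concepts}\label{sec:basic}

Positions start at $0$, logarithms are binary, and $y^+=\max(y,0)$. We use a word RAM with $\Theta(\log n)$-bit words. Note that $1\le\kappa\le\log\delta$.

\begin{lemma}\label{lem:trivial}
Every string in $[0\dd\sigma)^n$ satisfies $d_k\le\delta k$ for $k\le\kappa$ and for $k\ge n/\delta$. In particular, $H=n\log\sigma$ if $x\le1$.
\end{lemma}
\begin{proof}
In the first case $d_k\le\sigma^k\le\delta$, and in the second $d_k\le n\le\delta k$.
\end{proof}

A \emph{fragment} $S[a\dd a+\ell)$ is a particular occurrence of a substring. It is \emph{new} if it is the leftmost occurrence. A fragment containing a new fragment is also new. A \emph{window} is an interval of integers, not necessarily inside $[0\dd n)$. A \emph{$k$-block} is a nonempty set $[ik\dd(i+1)k)\cap[0\dd n)$.

\begin{lemma}[cf.~\cite{KNP23}]\label{lem:windows}
Let $S\in\F$ and $k\ge1$. At most $(\delta+2)k$ windows of length $k$ contain a new fragment. At most $4(\delta+2)$ of the $k$-blocks intersect a new fragment of length at most $k$.
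\end{lemma}
\begin{proof}
Of those windows, at most $d_k$ lie inside $S$, and fewer than $2k$ extend past an end of $S$. If the $k$-block starting at $ik$ intersects a new fragment of length at most $k$, then all $k$ windows of length $4k$ starting in $[(i-2)k\dd(i-1)k)$ contain that fragment. The second claim thus follows from the first.
\end{proof}

Each phrase of the Lempel--Ziv parse is the longest fragment at the current position that is not new, or a single symbol if there is no such fragment. An \emph{attractor} is a set of positions such that every substring has an occurrence containing one of them.

We use three standard representations, all with constant query time.
\begin{itemize}
\item A bitvector of length $N\le n$ with $t$ ones takes $\log\binom Nt+o(N)+O(\log n)$ bits, with rank and select~\cite{RRR07}.
\item For a set of $t$ positions in $[0\dd n)$, a function mapping them bijectively to $[0\dd t)$ takes $O(t+\log n)$ bits~\cite{HT01}.
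\item A sequence of $t\le n$ symbols takes $(1+o(1))t\log\sigma+O(\log^2n)$ bits, by writing groups of $\lceil\log_\sigma n\rceil$ symbols as integers.
\end{itemize}

\section{Sharp bounds on parsings and attractors}\label{sec:parse}

We first bound the number of disjoint fragments that become new after a small extension. The Lempel--Ziv parse needs only the case $\eta=0$ below. The slack $\eta>0$ will later let us round the phrase lengths. For $x\ge1$, let
\[
i_0=\lfloor\log\kappa\rfloor,\qquad i_1=\lceil\log(n/\delta)\rceil,\qquad L=i_1-i_0+1\le\log x+3.
\]

\begin{lemma}\label{lem:pack}
Let $S\in\F$, $\eta\ge0$, and $\Delta=(1+\eta)(\delta+2)$. Consider disjoint nonempty fragments $S[a_u\dd a_u+\ell_u)$, each a prefix of a new fragment of length at most $(1+\eta)\ell_u+1$. Then, for all integers $0\le i\le j$,
\[
\sum_u\min(1,\ell_u/2^i)\le\Delta(j-i)+n/2^j.
\]
In particular, for $0\le i\le i_1$, at most $\Delta(i_1-i+1)$ of the fragments have length at least $2^i$.
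\end{lemma}
\begin{proof}
Let $k$ be even. To each fragment with $\ell_u<k$, assign the integers $s$ in
\[
(a_u+\ell_u-k\dd a_u]\ \cap\ (a_u-k/2\dd a_u+\ell_u-k/2].
\]
One of these intervals contains the other, so there are $\min(\ell_u,k-\ell_u)$ such integers. The second intervals are disjoint for different $u$. Membership in the first implies that the window $[s\dd s+k+\lfloor\eta k\rfloor)$ contains a new fragment. Lemma~\ref{lem:windows} therefore gives $\sum_u\min(\ell_u,(k-\ell_u)^+)\le\Delta k$. After division by $k$, this reads
\[
\sum_u\min(1,2\ell_u/k)-\sum_u\min(1,\ell_u/k)\le\Delta.
\]
We add these inequalities for $k=2^{i+1},\ldots,2^j$ and use $\sum_u\ell_u\le n$. The last claim is the case $j=i_1$.
\end{proof}

\begin{theorem}\label{thm:z}
Every $S\in\F$ satisfies $z\le(\delta+2)j+n/2^j+1$ for every integer $j\ge0$. If $x\ge1$, then also $z\le(\delta+2)(\log x+5)$.
\end{theorem}
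\begin{proof}
Every phrase but the last becomes new when extended by one symbol, so Lemma~\ref{lem:pack} applies to them with $\eta=0$. The first bound is the case $i=0$. For the second, at most $(\delta+2)L$ of these phrases have length at least $2^{i_0}$. The others extend to distinct strings of length at most $\kappa$, of which there are at most $2\sigma^\kappa=2\delta$.
\end{proof}

The extremal strings have about $\delta$ phrases for each power of two. Their analysis rests on the identity
\begin{equation}\label{eq:tent}
\sum_{j\ge0}\min(2^j,(k-2^j)^+)=k-1\qquad(k\ge1),
\end{equation}
which holds because, for $2^h\le k<2^{h+1}$, the sum is $(2^h-1)+(k-2^h)$.

\begin{definition}\label{def:family}
Fix $0<\xi<1/20$, and let $\delta$ and $x$ be sufficiently large in terms of $\xi$. Fix a set $V$ of $q=\lfloor\xi\delta\rfloor$ strings of length $\lceil\kappa\rceil$. A \emph{marker} is a string $1vv1$ with \emph{label} $v\in V$; its length is $\mu=2\lceil\kappa\rceil+2\le6\kappa$. Let
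\[
D=\lfloor(1-10\xi)\delta\rfloor,\qquad j_0=\lceil\log(\mu/\xi)\rceil,\qquad j_1=\lfloor\log(n/\delta)\rfloor-1.
\]
The family $\mathcal G$ consists of the strings $M_0\,0^{g_1}M_1\cdots0^{g_t}M_t$, padded with zeros to length $n$, where the $M_i$ are arbitrary markers. The \emph{gaps} $g_1,\ldots,g_t$ come in consecutive \emph{levels} $j=j_0,\ldots,j_1$, and level $j$ consists of $D$ arbitrary integers in $[2^j,(1+\xi)2^j]$.
\end{definition}

The length before padding is at most $\mu+(1+2\xi)D2^{j_1+1}\le n$, and there are $\log x-O_\xi(1)$ levels.

\begin{lemma}\label{lem:family}
It holds that $\mathcal G\subseteq\F$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:trivial}, we may assume $k>\kappa$. A length-$k$ fragment intersecting at most one marker is $0^k$ or is determined by a label and an offset. This yields at most $1+q(k+\mu)\le8\xi\delta k$ strings.

We charge any other fragment to the least $i$ such that it intersects both $M_{i-1}$ and $M_i$. Let $j$ be the level of $g_i$. The fragment starts in $M_{i-1}$ or in the preceding gap, which leaves at most $(1+2\xi)2^j$ choices. It also contains the $i$th gap, which leaves at most $(k-2^j)^+$ choices. By~\eqref{eq:tent}, there are at most $(1+2\xi)Dk\le(1-8\xi)\delta k$ such fragments in total.
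\end{proof}

\begin{theorem}
As $\delta,x\to\infty$, the maximum over $\F$ of each of $\gamma$, $b$, and $z$ is $(1+o(1))\,\delta\log x$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:z} and $\gamma\le b\le z$, it suffices to bound $\gamma$ from below. Choose the labels $v_0,\ldots,v_t$ by repeatedly following an Eulerian circuit of the complete directed graph with loops on $V$. As $q^2\ge D$, the pairs $(v_{i-1},v_i)$ within a level are distinct. Gaps are longer than markers, and gaps of different levels differ. Hence each string $v_{i-1}10^{g_i}1v_i$ occurs only once. These occurrences are disjoint, so $\gamma\ge t=D(\log x-O_\xi(1))$. Finally, $\xi$ is arbitrarily small.
\end{proof}

\section{Sharp lower bounds on text entropy}\label{sec:lower}

In the family $\mathcal G$, both the labels and the gaps carry information. Counting both gives the right constant.

\begin{lemma}\label{lem:lowlarge}
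As $\delta,x\to\infty$, we have $H\ge(1-o(1))U$.
\end{lemma}
\begin{proof}
Markers have a fixed length and start with $1$, so different choices in Definition~\ref{def:family} give different strings. A gap of level $j$ and the marker after it can be chosen in at least $q\xi2^j$ ways. The average level is at least $\frac12\log(n/\delta)-1$. Thus
\[
H\ge\log|\mathcal G|\ge D\,\big(\log x-O_\xi(1)\big)\big(\tfrac12\log(n\delta)-O_\xi(1)\big),
\]
and $\xi$ is arbitrarily small.
\end{proof}

For bounded $x$ we cannot afford to lose a constant number of levels. We instead distribute the information over the positions in the best possible way. A weight $\omega$ below stands for $\omega\log\delta$ bits.

\begin{definition}
A sequence of weights $\omega_0,\ldots,\omega_{n-1}\in[0,1/\kappa]$ is \emph{admissible} if, for every $k$, at most $\delta k$ length-$k$ intervals within $[0\dd n)$ have total weight exceeding $1$. We denote by $\Phi$ the maximum total weight of an admissible sequence.
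\end{definition}

If $x\ge1$, then $\Phi\ge\delta-1$, since we can give weight $1/\kappa$ to the first $\lfloor\delta\kappa\rfloor$ positions and $0$ to the rest.

\begin{lemma}\label{lem:lowsmall}
If $1\le x=O(1)$ and $\delta\to\infty$, then $H\ge(1-o(1))\Phi\log\delta$.
\end{lemma}
\begin{proof}
Fix a small constant $\xi>0$ and admissible weights of total $\Phi$. By Lemma~\ref{lem:trivial}, only the $O(\log\delta)$ lengths $k$ with $\kappa<k<n/\delta$ matter. Let $s=\lceil\xi\kappa\rceil$, and call the $O(\delta)$ $s$-blocks \emph{chunks}. An interval within $[0\dd n)$ is \emph{loaded} if the chunks it intersects have total weight exceeding $1$. A loaded interval, extended by $s-1<\xi k$ positions on each side, has weight exceeding $1$ or leaves $[0\dd n)$. Hence at most $(1+3\xi)\delta k$ intervals of length $k$ are loaded.

We next reduce this number below $\delta k$. Form groups of $\lceil n/(\xi\delta)\rceil$ consecutive chunks, so that at most $\xi\delta k$ length-$k$ intervals cross a border between groups. Independently for each group, set all its weights to zero with probability $6\xi$. In expectation, at most $(1-6\xi)(1+3\xi)\delta k\le(1-3\xi)\delta k$ loaded intervals remain inside groups, and the total weight is $(1-6\xi)\Phi$. Each of these quantities is a sum of $O(\delta)$ independent terms of size $O(\log^2\delta)$. By Chebyshev's inequality, it deviates from its mean by $\xi\delta$ with probability $O(\log^4\delta/\delta)$. We can thus fix an outcome with total weight $W\ge(1-6\xi)\Phi-\xi\delta$ and at most $(1-\xi)\delta k$ loaded intervals for every relevant $k$.

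Now fill each chunk, of weight $v$ say, with any of the lexicographically first $2^{\lfloor(1-\xi)v\log\delta\rfloor}$ strings of its length. There are enough strings because $\delta^{1/\kappa}=\sigma$. An interval of relevant length intersects $O(1)$ chunks. If it is not loaded, its content is determined by its offset, the lengths and exponents of those chunks, and at most $(1-\xi)\log\delta$ further bits. Such intervals contribute $\delta^{1-\xi}\log^{O(1)}\delta\le\xi\delta$ distinct substrings of length $k$. All the resulting strings are therefore in $\F$, and $H\ge(1-\xi)W\log\delta-O(\delta)$.
\end{proof}

\begin{lemma}\label{lem:lambda}
If $\sigma=\delta$, then $\Phi\ge\delta\lambda(n/\delta)$.
\end{lemma}
\begin{proof}
Take as weights the first $n$ digits of $1^\delta\prod_{j\ge0}(10^{2^j-1})^\delta$. Their sum is at least $\delta\lambda(n/\delta)$. Charge each length-$k$ interval containing two ones to its first one. A one at distance $\ell$ from the next is charged at most $\min(\ell,(k-\ell)^+)$ times, because the distances do not decrease. By~\eqref{eq:tent}, the total is at most $\delta+\delta(k-1)$.
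\end{proof}

\section{Accessing in entropy-bounded space}\label{sec:access}

We now match these lower bounds with encodings that support direct access. From here on, we fix $S\in\F$.

\subsection{A layered parsing for large $x$}\label{sec:layers}

Theorem~\ref{thm:z} gives the right number of phrases, but storing a source and a length for each would exceed $U$ bits. We round the lengths so that they cost almost nothing, and we confine the source of a length-$\ell$ phrase to a set of $O(\delta\ell)$ positions.

Fix a power of two $\theta\ge8$, and let
\[
\tau=2^{\theta^2},\qquad c_j=8\lceil\kappa\rceil\tau^j,\qquad k_j=\theta c_j\qquad(j\ge0).
\]
In space bounds, $O(\cdot)$ hides absolute constants, and $o(\cdot)$ refers to $\delta,x\to\infty$ with $\theta$ fixed. Time bounds may hide factors depending on $\theta$.

Let $J$ be the least index with $k_J\ge n/\delta$, so $1\le J\le1+(\log x)/\theta^2$. For $j<J$, let $A_j$ be the union of the $k_j$-blocks that intersect a new fragment of length at most $k_j$. For $j\ge J$, let $A_j=[0\dd n)$. Then $A_0\subseteq A_1\subseteq\cdots$. Each $A_j$ consists of $O(\delta)$ $k_j$-blocks by Lemma~\ref{lem:windows}, and it contains the leftmost occurrence of every substring of length at most $k_j$. We can afford $O(\theta\delta)$ words for each $j\le J$, because
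\begin{equation}\label{eq:budget}
\theta\delta(J+1)\log n=(O(1/\theta)+o(1))\,U.
\end{equation}

\begin{construction}\label{con:parse}
For $1\le j\le J$, \emph{layer $j$} is $A_j\setminus A_{j-1}$. Let $c=c_{j-1}$, and call the $c$-blocks \emph{cells}. Cut the maximal intervals of the layer at the multiples of $k_j/2$, obtaining $O(\delta)$ \emph{segments}. Parse each segment from left to right. The phrase starting at $a$ is the longest union of cells $[a\dd a+\ell)$ within the segment such that $S[a\dd a+\ell+c)$ is not new. Its \emph{source} is $[a'\dd a'+\ell)$, where $a'<a$ starts the leftmost occurrence of $S[a\dd a+\ell+c)$. Fragments reaching beyond $S$ are truncated at $n$.
\end{construction}

No fragment of length at most $k_{j-1}=\theta c$ starting in layer $j$ is new, so a single cell always qualifies as a phrase. The source lies in $A_j$ because $\ell+c\le k_j$. We store $a'$ as its rank in $A_j$, using $\lceil\log|A_j|\rceil$ bits.

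\begin{lemma}\label{lem:sources}
The sources take at most $(1+O(1/\theta)+o(1))U$ bits.
\end{lemma}
\begin{proof}
The last phrases of the segments are covered by~\eqref{eq:budget}. For any other phrase of layer $j$, maximality implies that $S[a\dd a+\ell+2c)$ is new. Thus $\ell+2c>\theta c$, and so $\ell\ge(\theta-1)c$. It follows that $2c\le3\ell/\theta$, that $\ell\ge2^{i_0}$, and that the source takes $\log(\delta\ell)+O(\log\tau)$ bits.

We apply Lemma~\ref{lem:pack} with $\eta=3/\theta$ to these phrases, from all the layers together. There are at most $\Delta L$ of them. The number of those with length at least $2^i$ is at most $\Delta(i_1-i+1)$ for $i\le i_1$, and at most $n/2^i$ for $i>i_1$. Since $\log\ell\le i_0+1+|\{i>i_0:2^i\le\ell\}|$, we obtain
\[
\sum\log(\delta\ell)\le\Delta L(\log\delta+i_0+1)+\frac{\Delta L^2}{2}+\delta\le\Delta L\Big(\tfrac12\log(n\delta\kappa)+O(1)\Big).
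\]
The claim follows from $\Delta L\le(1+3/\theta+o(1))\delta\log x$ and $\log\kappa=o(\log n)$.
\end{proof}

\begin{proposition}\label{prop:large}
We can store $S$ in $(1+O(1/\theta)+o(1))U$ bits so that (1) any symbol is retrieved in time $O(\log x)$, and (2) given $j$ and a fragment of length at most $c_j$, an equal fragment starting in $A_j$ is found in time $O(\log n)$.
\end{proposition}
\begin{proof}
We sample each cell $[e\dd e+c)$ of each layer $j$ independently with probability $p=1/(\theta\tau)$. A sampled cell stores a \emph{shortcut}: the start $e'$ of the leftmost occurrence of $S[e\dd e+2c)$. That occurrence lies in $A_{j-1}$. There are $O(\delta\theta\tau)$ cells in $A_j$, so the expected number of shortcuts is $O(\delta J)$.

From a position $i$ in layer $j$, we make the following \emph{step}. If its cell is sampled, we move to $e'+(i-e)\in A_{j-1}$. Otherwise, with $[a\dd a+\ell)$ the phrase containing $i$, we move to
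\[
a'+\big((i-a)\bmod(a-a')\big)\in A_j\cap[0\dd a).
\]
This amounts to subtracting $a-a'$ until we leave the phrase. Both moves preserve the content of any fragment of length at most $c_{j-1}$ starting at $i$. The \emph{walk} of $i$ repeats steps until it reaches $A_0$, whose symbols we store in $O(\theta\delta\log\delta)=o(U)$ bits. For query (2), we stop the walk when it enters $A_j$.

While in layer $j$, we represent positions by their ranks in $A_j$. The displayed formula remains valid for ranks: either $a-a'<\ell$ and $[a'\dd a)\subseteq A_j$, or the difference is at least $\ell$ in both coordinate systems. Bitvectors over the cells of $A_j$ mark those that lie in $A_{j-1}$, start a phrase, end a phrase, or are sampled. With rank and select, a step and a conversion to ranks in $A_{j-1}$ take constant time. The list of the $k_j$-blocks of $A_j$ converts ranks back to positions. All this takes $O(\delta\theta\tau+\delta\log n)$ bits per layer, which is covered by~\eqref{eq:budget}.

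It remains to bound the walks. A walk never returns to a higher layer, and within a layer it moves to strictly earlier cells. Each step therefore inspects a fresh cell, which is sampled with probability $p$ independently of the past. After $J$ shortcuts the walk has ended. Thus it exceeds $T$ steps with probability at most
\[
\Pr[\mathrm{Bin}(T,p)<J]\le2^J(1-p/2)^T.
\]
This is at most $1/x$ for some $T_1=O(\log x)$, and at most $1/(4n)$ for some $T_2=O(\log n)$. By Markov's inequality and a union bound, we can fix a sample with $O(\delta J)$ shortcuts for which no walk exceeds $T_2$ steps and at most $4n/x=4\delta\kappa$ walks exceed $T_1$ steps. We store the symbols at the starting positions of the latter walks in an array addressed by perfect hashing, in $O(\delta\log\delta+\log n)$ bits. An access consults this array if its walk has not ended after $T_1$ steps.
\end{proof}

\subsection{An optimal parsing for bounded $x$}

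Consider the parsings of $S[0\dd i)$ into \emph{literals}, which are single symbols of cost $1/\kappa$, and \emph{copies}, which are fragments that are not new and have cost $1$. Let $f(i)$ be the minimum total cost. Clearly $f(n)\le z$.

\begin{lemma}\label{lem:cost}
It holds that $f(n)\le\Phi$.
\end{lemma}
\begin{proof}
Shortening the last phrase or appending a literal shows that $\omega_i=f(i+1)-f(i)$ lies in $[0,1/\kappa]$. If $S[a\dd a+k)$ is not new, then $f(a+k)\le f(a)+1$. Every interval of weight exceeding $1$ is therefore new, so the weights are admissible.
\end{proof}

\begin{proposition}\label{prop:small}
Fix $\xi>0$. If $1\le x=O(1)$ and $\delta\to\infty$, we can store $S$ in $(f(n)+\xi\delta)\log\delta$ bits and retrieve any symbol in constant time.
\end{proposition}
\begin{proof}
Here $n\log\sigma=O(\delta\log\delta)$ and $\log n=(1+o(1))\log\delta$. Take an optimal parsing; it has at most $f(n)\le n/\kappa=O(\delta)$ copies. The packed literals and one earlier occurrence per copy take $(f(n)+o(\delta))\log\delta$ bits. Two bitvectors mark the first and last positions of the copies, and a third marks the copies in the sequence of phrases. They take $O(\delta\log(2\kappa))+o(n)=o(\delta\log\delta)$ bits. In constant time, we can now read a literal, or move from a position in a copy to the earlier position it is copied from.

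The \emph{depth} of a position is the number of moves needed to reach a literal. For a constant $R$, some residue modulo $R$ is taken by the depths of at most $n/R$ positions. We mark these positions and store their symbols, in $O(\frac nR\log(R\sigma))+o(n)$ bits. This is below $\frac\xi2\delta\log\delta$ if $R$ is large enough, and every access ends within $R$ moves.
\end{proof}

\subsection{The entropy}

\begin{theorem}\label{thm:entropy}
Let $\delta\to\infty$.
\begin{enumerate}
\item If $x\to\infty$, then $H=(1+o(1))\frac\delta2\log x\log(n\delta)$.
\item If $1\le x=O(1)$, then $H=(1+o(1))\Phi\log\delta$.
\item If $\sigma=\delta$, then $H=(1+o(1))\frac\delta2\lambda(\frac n\delta)\log(n\delta)$, uniformly for all $n\ge\delta$.
\end{enumerate}
\end{theorem}
\begin{proof}
Point (1) follows from Lemma~\ref{lem:lowlarge} and Proposition~\ref{prop:large}, as $\theta$ is arbitrarily large. Point (2) follows from Lemmas~\ref{lem:lowsmall} and~\ref{lem:cost} and Proposition~\ref{prop:small}.

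For (3), by passing to subsequences, we may assume that $x=n/\delta$ tends to infinity or is bounded. In the first case, we use (1) and $\lambda(x)=\log x+O(1)$. In the second, $\frac12\log(n\delta)=(1+o(1))\log\delta$, and the lower bound follows from (2) and Lemma~\ref{lem:lambda}. The upper bound follows from Proposition~\ref{prop:small}, since Theorem~\ref{thm:z} with $j=\lfloor\log x\rfloor$ gives $f(n)\le z\le\delta\lambda(x)+O(1)$.
\end{proof}

\section{Indexing in entropy-bounded space}\label{sec:index}

A conventional index stores several words per phrase, which would multiply our space by a constant. We will store almost none of them, and recompute them from $S$ when needed.

We treat two cases together. In the \emph{layered case}, $S$ is stored as in Proposition~\ref{prop:large}. In the \emph{plain case}, meant for $x=O(1)$, we only assume constant-time access to $S$, and we set $\theta=8$ and $A_j=[0\dd n)$ for all $j$. We write $\plog n$ for $O(\log^Cn)$ with an absolute constant $C$.

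\subsection{Longest common extensions}

An LCE query asks for the length of the longest common prefix of two suffixes of $S$. We use synchronizing sets.

\begin{lemma}[Kempa and Kociumaka~\cite{KK19}]\label{lem:sync}
For every string $T$ and integer $1\le r\le|T|/2$, there is a set $Y\subseteq[0\dd|T|-2r]$ of size $O(|T|/r)$ such that (1) whether $y\in Y$ depends only on the string $T[y\dd y+2r)$, and (2) for $0\le i\le|T|-3r+1$, the set $Y\cap[i\dd i+r)$ is empty if and only if $T[i\dd i+3r-1)$ has a period at most $r/3$.
\end{lemma}

\begin{lemma}\label{lem:lce}
LCE queries can be answered in time $O(\log^3n)$ using $O(\theta\delta(J+1)\log n)$ additional bits in the layered case, and $O(n/\log n)$ additional bits in the plain case.
\end{lemma}
\begin{proof}
We use the indices $j$ for which $r=r_j=c_j/8$ lies in $[\log^2n,n/8]$. Let $A_j^+$ consist of the $k_j$-blocks of $A_j$ and the blocks immediately following them. Let $T$ be the concatenation of their contents, in order, and apply Lemma~\ref{lem:sync} to $T$. Call a position $y$ of $S$ an \emph{anchor} if $S[y\dd y+2r)$ occurs in $T$ at a position of $Y$. Every length-$(3r-1)$ substring of $S$ occurs in $T$, so the anchors satisfy properties (1) and (2) in $S$.

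We store, sorted, the anchors $y$ with $[y\dd y+4r)\subseteq A_j^+$, each with the position of the leftmost occurrence of $S[y\dd y+4r)$ as a \emph{name}. There are $O(|T|/r)$ of them. This is always $O(n/r)$, and in the layered case also $O(\theta\delta)$. Summing over $j$, with a geometric series for $j\ge J$ or in the plain case, gives the claimed space.

The \emph{signature} of a fragment $S[i\dd i+6r)$ is $\bot$ if $[i\dd i+2r]$ contains no anchor. Otherwise it consists of $y-i$ and the name of $S[y\dd y+4r)$, for the first such anchor $y$. It depends only on the content of the fragment. We compute it in time $O(\log n)$, by moving to an equal fragment starting in $A_j$ and searching the stored list.

Suppose that two fragments of length $6r$ agree on their first $3r$ symbols and have equal signatures. We claim that they agree on their first $4r$ symbols. This is immediate unless the signature is $\bot$. In that case, property (2) and the periodicity lemma~\cite{FW65} show that both length-$4r$ prefixes have a period at most $r/3$, and are therefore determined by their first $3r$ symbols.

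A query maintains the length $\ell$ matched so far. When $\ell\ge3r_j$, it may \emph{test} index $j$, comparing the signatures of the two fragments centered at the ends of the match. If they are equal, $\ell$ grows by $r_j$. If they differ, or a fragment leaves $S$, the test fails and the answer is less than $\ell+3r_j$. We compare symbols directly until the lowest index may be tested. Then we always test the highest permitted index that has not failed. When there is none, we finish with direct comparisons.

Index $j$ succeeds $O(\tau)$ times before $j+1$ is permitted, and $O(\tau)$ times after $j+1$ fails. The highest index succeeds $O(\tau)$ times overall. We thus make $O(\log n)$ tests and $O(\log^2n)$ accesses.
\end{proof}

With binary search, LCE queries also give the longest common suffix of two fragments. We can thus compare any two fragments, or their reversals, in time $\plog n$.

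\subsection{Range queries without storing the points}

The next two lemmas adapt Hellman's tables~\cite{Hel80}, in the spirit of~\cite{FN99,ACDI24}. We prove them in the form we need.

\begin{lemma}\label{lem:sort}
Let $B\ge2$ and $N\ge8B^4$ be powers of two, and let a total order on the items $[0\dd N)$ be given by a comparison procedure. There is a structure of $O((N/B)\log^2N)$ bits that returns the item of any given rank using $(B\log N)^{O(1)}$ time and comparisons.
\end{lemma}
\begin{proof}
Cut the sorted order into $M=N/B$ buckets of $B$ items, and store the first item of each. Binary search then gives the bucket $\beta(u)\in[0\dd M)$ of any item $u$. It suffices to list the items of a given bucket, since we can then sort them.

A \emph{table} is built as follows. Choose a $2B$-wise independent function $h:[0\dd M)\to[0\dd N)$ with uniform values, namely a random polynomial of degree less than $2B$ over the field with $N$ elements. Then $\psi=\beta\circ h$ has uniform values too. Generate $K=M/(8B^2)\ge B$ \emph{chains} $v_0,\ldots,v_B$, with independent uniform starts $v_0$ and with $v_{s+1}=\psi(v_s)$. A chain \emph{covers} the items $h(v_0),\ldots,h(v_{B-1})$. We keep it if its elements are distinct and lie on no other chain. The table stores $h$ and the pairs $(v_0,v_B)$ of the kept chains, sorted by $v_B$, in $O(K\log N)$ bits.

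Fix an item $u$, a chain, and $s<B$. Until an element repeats, the chain is generated by independent uniform draws. Hence, with probability at least $\frac1N(1-(B+1)^2/M)$, its elements are distinct and $h(v_s)=u$. Conditioned on such a chain, any other chain meets it with probability at most $(B+1)^2/M$. Indeed, until they meet, each element of the other chain is uniform or repeats one of its own earlier elements, and at most $2B$ values of $h$ are involved. So, with probability at least
\[
\frac1N\Big(1-\frac{K(B+1)^2}{M}\Big)\ge\frac1{2N},
\]
the chain is kept and $h(v_s)=u$. These $KB$ events are disjoint, because $\beta(u)$ appears at most once on the kept chains. Thus $u$ is covered by a kept chain with probability at least $KB/(2N)=1/(16B^2)$. Consequently, some $O(B^2\log N)$ tables cover all the items, and we store them.

To list bucket $v$, we compute $v,\psi(v),\ldots,\psi^{B-1}(v)$ in each table. We replay every kept chain ending at one of these values, and collect the covered items $u$ with $\beta(u)=v$. Any kept chain covering such an item passes through $v$ after its start, so no item is missed.
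\end{proof}

\begin{lemma}\label{lem:range}
Consider $N\le n$ items with two total orders and weights in $[0\dd n]$, where comparisons and weights are computable in time $\plog n$. A query specifies an interval of each order through a $\plog n$-time procedure telling whether an item is before, inside, or after it. Using $O(N/\log n+\log n)$ bits, we can compute the total weight of the items in both intervals in time $\plog n$, and list them in time $\plog n$ each.
\end{lemma}
\begin{proof}
Let $B=\Theta(\log^4n)$ be a power of two. If $N<8B^4$, we scan all the items. Otherwise, we pad $N$ to a power of two with dummy items placed last, and apply Lemma~\ref{lem:sort} to the first order. By binary search, we can also compute the rank $\rho(u)\in[0\dd N)$ of any item in that order.

For each $s\in[0\dd\log N]$, order the items by $\lfloor\rho(u)/2^s\rfloor$, breaking ties by the second order. We apply Lemma~\ref{lem:sort} to this order as well, and store the prefix sums of the weights at every $B$th rank. The total space is $O((N/B)\log^3n)$ bits.

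A query finds the ranks of its first interval and splits them into $O(\log N)$ dyadic ranges. For a range of size $2^s$, the relevant items are consecutive in the $s$th order, where binary search delimits them. We list them rank by rank, or add up their weights from two stored sums and $O(B)$ individual items.
\end{proof}

We apply this to a list of disjoint weighted fragments, called \emph{pieces}, each computable from its index in time $\plog n$. An occurrence $S[i\dd i+m)$ of a pattern $P$ \emph{exits} the piece $[a\dd e)$ if $a\le i<e\le i+m$, and it then inherits the weight of the piece.

\begin{lemma}\label{lem:exit}
For $N$ pieces, $O(N/\log n+\log n)$ additional bits suffice for the following. Given $P[0\dd m)$ and, if $m>1$, an occurrence in $S$ of each of its two halves, we can compute the total weight of the exiting occurrences of $P$ in time $m\plog n$, and list them in additional time $\plog n$ each.
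\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:range}. The first order compares the reversals of the strings $S[a\dd e)$, and the second compares the suffixes $S[e\dd n)$; ties are broken by index. An exiting occurrence corresponds to a unique pair of a piece and a cut $t=e-i\in[1\dd m]$ such that $P[0\dd t)$ is a suffix of $S[a\dd e)$ and $P[t\dd m)$ is a prefix of $S[e\dd n)$. For each $t$, these conditions define an interval in each order. As $P$ is a single symbol or a concatenation of two known fragments, Lemma~\ref{lem:lce} provides all the comparisons.
\end{proof}

\subsection{Locating}

\begin{lemma}\label{lem:locate}
We can find one occurrence of $P[0\dd m)$, if any exists, in time $m\plog n$, and all the $occ$ occurrences in time $(m+occ)\plog n$. Beyond Lemma~\ref{lem:lce}, this takes $o(U)$ bits in the layered case and $O(n/\log n)$ bits in the plain case.
\end{lemma}
\begin{proof}
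In the plain case, the pieces are the $n$ single positions, and every occurrence exits. In the layered case, they are the phrases of Construction~\ref{con:parse} and the single positions of $A_0$. These $O_\theta(\delta\log n)$ pieces partition $S$, and the bitvectors of Proposition~\ref{prop:large} retrieve them by index.

An occurrence that does not exit lies inside a phrase, so it is a copy of an earlier occurrence in the source. In particular, the leftmost occurrence exits. To find one occurrence, we recursively find one for each half of $P$, stop if either has none, and apply Lemma~\ref{lem:exit}. The recursion has depth $O(\log m)$.

To find all the occurrences, we start from the exiting ones. For each occurrence $i$ found, we list the phrases $[a\dd a+\ell)$ whose sources satisfy $a'\le i$ and $i+m<a'+\ell$, report $i+a-a'$, and process it in turn. This is one more instance of Lemma~\ref{lem:range}, with the phrases ordered by $a'$ and by $a'+\ell$. By induction on its position, every non-exiting occurrence is reported exactly once.
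\end{proof}

\subsection{Counting}

We cannot store a multiplicity for every phrase. Instead, we use the fact that substring frequencies change only at branching substrings, an observation going back to Boshernitzan~\cite{Bos85}.

\begin{lemma}\label{lem:weights}
For $1\le k\le n/2$, there is a function $w:[0\dd n)\to[0\dd n]$ that is nonzero at $O(\delta k)$ positions, changes value $O(\delta)$ times, and has the following property. The number of occurrences of any pattern of length at most $k$ equals the sum of $w$ over their starting positions.
\end{lemma}
\begin{proof}
Since $d_{2k}\le2\delta k$, some $h\in[k\dd2k)$ satisfies $d_{h+1}-d_h\le2\delta$. For $i\le n-h$, let $w(i)$ be the number of occurrences of $S[i\dd i+h)$ if this fragment is new, and $0$ otherwise. For $i>n-h$, let $w(i)=1$. The counting property and the bound on the support are immediate.

Let $\deg u$ be the number of distinct symbols that follow the length-$h$ substring $u$ in $S$. At most one $u$ has degree $0$, so $\sum_u(\deg u-1)^+\le2\delta+1$. The same holds for preceding symbols. Call $u$ \emph{exceptional} if it is a prefix or suffix of $S$, or has two different extensions on some side. There are $O(\delta)$ exceptional strings, and they have $O(\delta)$ one-symbol extensions in total.

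Suppose that $i<n-h$ and $w(i)\ne w(i+1)$. One of $S[i\dd i+h)$ and $S[i+1\dd i+h+1)$ is exceptional, since otherwise their sets of occurrences would differ just by a shift of one. Moreover, one of the two fragments is new. Hence $S[i\dd i+h+1)$ is the leftmost occurrence of one of those $O(\delta)$ extensions.
\end{proof}

\begin{lemma}\label{lem:count}
We can count the occurrences of $P[0\dd m)$ in time $m\plog n$. Beyond Lemma~\ref{lem:locate}, this takes $O(\delta(J+1)\log n)+o(U)$ bits in the layered case and $O(n/\log n)$ bits in the plain case.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:locate} provides occurrences of the halves of $P$. In the plain case, we apply Lemma~\ref{lem:exit} to all the single positions, with weight $1$.

In the layered case, let $w_j$ be the function of Lemma~\ref{lem:weights} for $k=k_j$ if $j<J$, and let $w_J\equiv1$. Put $k_{-1}=1$. We cut each maximal interval on which $w_j$ is a nonzero constant into pieces of length $k_{j-1}$, the last possibly shorter, with that constant as their weight. We store only the $O(\delta)$ intervals, their weights, and the cumulative numbers of pieces, from which any piece is found by binary search. There are $O_\theta(\delta\log n)$ pieces for each $j\in[0\dd J]$, so the $J+1$ structures of Lemma~\ref{lem:exit} take $o(U)$ bits in total.

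A query uses the least $j<J$ with $m\le k_j$, or $j=J$ if there is none. Then $m\ge k_{j-1}$, so every occurrence starting in a piece exits it. The total weight of the exiting occurrences is therefore the desired count.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $\delta_0$ such that, for all integers $2\le\sigma\le\delta\le n$ with $\delta\ge\delta_0$, every string $S\in\F$ can be represented in $(1+\eps)\log|\F|$ bits so as to support, in worst-case time,
\begin{enumerate}
\item access to any symbol in $O\big(\log(2+\frac{n\log\sigma}{\delta\log\delta})\big)$;
\item LCE queries in $O(\log^3n)$;
\item counting the occurrences of any length-$m$ pattern in $O(m\log^Cn)$;
\item locating its $occ$ occurrences in $O((m+occ)\log^Cn)$.
\end{enumerate}
Here $C$ is an absolute constant, and the hidden factors depend only on $\eps$.
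\end{theorem}
\begin{proof}
In the layered case, Proposition~\ref{prop:large}, Lemmas~\ref{lem:lce}, \ref{lem:locate}, and~\ref{lem:count}, and~\eqref{eq:budget} give a total of $(1+O(1/\theta)+o(1))U$ bits. By Lemma~\ref{lem:lowlarge}, we can choose $\theta$, and then $x_0$, so that this is at most $(1+\eps)H$ whenever $x\ge x_0$ and $\delta$ is large enough.

For $1\le x<x_0$, we store $S$ as in Proposition~\ref{prop:small} with $\xi=\eps/4$. By Lemmas~\ref{lem:lowsmall} and~\ref{lem:cost} and $\Phi\ge\delta-1$, this takes at most $(1+\eps/2)H$ bits for large $\delta$. For $x<1$, we store $S$ packed, in $(1+o(1))H$ bits by Lemma~\ref{lem:trivial}. In both situations $H=\Omega(n/x_0)$, so the $O(n/\log n)$ additional bits of the plain case are $o(H)$.
\end{proof}

\section{Conclusions}

For growing $\delta$, we have determined the worst-case entropy of the strings of measure at most $\delta$ up to a factor $1+o(1)$, for every length and alphabet size. We have also shown that an arbitrarily small fraction of extra space suffices for direct access and indexed searches. Thus, $\delta$-optimal space can be reached with the optimal leading constant.

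Our results have three limitations. They are asymptotic in $\delta$, and we make no claim about the leading constant when $\delta$ stays bounded. The structures are shown to exist by probabilistic arguments, and although queries are deterministic and always correct, we have not studied the construction time. Finally, searches are slower, by a large polylogarithmic factor, than the $O(m+(occ+1)\log^\epsilon n)$ time known within $O(H)$ bits~\cite{KNO24}. It would be interesting to reach that time within $(1+\eps)H$ bits.

\end{document}
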